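\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pT}{\partial\mathbb{T}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{\Large An Explicit Solution Process for the Athreya-Aldous-Shields Cascade
and a Short Proof of Non-uniqueness for the $\alpha$-Riccati Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dascaliuc, Pham, Thomann and Waymire proved that for $\alpha>1$ and a range of
initial data, the $\alpha$-Riccati equation $u'(t)=-u(t)+u^2(\alpha t)$ has a
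strictly ordered family of solutions $u_\lambda$, $\lambda>0$, with
$1-u_\lambda(t)\sim\lambda t^{-\gamma}$, where $\gamma=\log_\alpha2$. Each
$u_\lambda$ is the mean of a process on the Athreya-Aldous-Shields cascade.
They obtain these processes as limits of stochastic Picard iterations, by
different arguments for $\alpha\le2$ and $\alpha>2$. We give a short,
self-contained proof of the full theorem from a single formula, valid for all
$\alpha>1$. The formula involves the average of $(t-\Theta_s)^{-\gamma}$ over
the rays $s$ of the tree, where $\Theta_s$ is the lifetime of the ray and rays
with $\Theta_s\ge t$ contribute zero. The stochastic recursion then holds for
every realization, and the rate at infinity follows by bounded convergence.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Fix $\alpha>1$. This paper concerns the \emph{$\alpha$-Riccati equation}
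\begin{equation}\label{ric}
u'(t)=-u(t)+u^2(\alpha t),\qquad u(0)=u_0,
\end{equation}
whose linearization at $u\equiv1$ is the \emph{pantograph equation}
\begin{equation}\label{pant}
w'(t)=-w(t)+2w(\alpha t).
\end{equation}
The integral form of \eqref{ric} is $u=F[u]$, where
\begin{equation}\label{mild}
F[f](t)=u_0e^{-t}+\int_0^te^{r-t}f^2(\alpha r)\,dr,\qquad t\ge0.
\end{equation}
Because the argument $\alpha t$ lies in the future, the initial value need not
determine the solution. For \eqref{pant} this was analyzed by Kato and McLeod
\cite{KM}. Athreya \cite{A} proved non-uniqueness for \eqref{ric} with $u_0=0$
by means of a discounted branching random walk. Dascaliuc, Thomann and Waymire
\cite{DTW,Err} treated a range of initial data, viewing \eqref{ric} as a model
for the Navier-Stokes cascade of Le Jan and Sznitman \cite{LS}. Further
solutions are computed numerically in \cite{HTW}.

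The underlying branching process, also studied by Aldous and Shields \cite{AS},
is called the \emph{Athreya-Aldous-Shields (AAS) cascade}. It starts from one
particle. Each particle of generation $n$ lives for an independent exponential
time of mean $\alpha^{-n}$ and then splits in two. If $T_\theta$ is the lifetime
of the first particle, a \emph{solution process} for $u_0$ is a functional $X$
of the cascade such that
\begin{equation}\label{rec}
X(t)=\begin{cases}
u_0&\text{if }T_\theta\ge t,\\
X^{(1)}(\alpha(t-T_\theta))\,X^{(2)}(\alpha(t-T_\theta))&\text{if }T_\theta<t.
\end{cases}
\end{equation}
Here $X^{(j)}$ is the same functional, evaluated on the rescaled cascade of the
$j$th offspring. Taking expectations in \eqref{rec} leads to \eqref{ric}, which
is therefore called the \emph{mean flow equation}. Put
\[
\gamma=\log_\alpha2,\qquad
\Phi(x)=\frac{4x^3-14x^2+20x-5}{4(x-1)(2x-1)},
\]
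and let $\alpha_0\approx3.254$ be the largest root of $\Phi(x)=1$. Note that
$\alpha_0>3$, since $\Phi(3)=37/40$ and $\Phi(x)\to\infty$ as $x\to\infty$. Set
$D_\alpha=[0,1]$ if $\alpha\le\alpha_0$, and $D_\alpha=[0,\Phi(\alpha))$ if
$\alpha>\alpha_0$. The following is the main theorem of Dascaliuc, Pham, Thomann
and Waymire \cite{DPTW}.

\begin{thm}\label{main}
Let $\alpha>1$ and $u_0\in D_\alpha$. There are integrable solution processes
$X_\lambda$ for $u_0$, indexed by $\lambda>0$, whose means
$u_\lambda(t)=\E X_\lambda(t)$ solve \eqref{ric} and satisfy
\begin{itemize}
\item[(i)] $0<u_\lambda(t)<u_{\lambda'}(t)$ whenever $t>0$ and
$0<\lambda'<\lambda$;
\item[(ii)] $\displaystyle\lim_{t\to\infty}t^\gamma(1-u_\lambda(t))=\lambda$.
\end{itemize}
\end{thm}

We prove it with
\begin{equation}\label{formula}
X_\lambda(t)=u_0^{N(t)}e^{-\lambda Z(t)},\qquad
Z(t)=\int_{\{s:\ \Theta_s<t\}}(t-\Theta_s)^{-\gamma}\,\mu(ds).
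\end{equation}
Here $N(t)$ counts the particles alive at time $t$, $\Theta_s$ is the total
lifetime of the infinite line of descent $s$, and $\mu$ is the uniform
probability measure on such lines.

To our knowledge, the only earlier proof is the one in \cite{DPTW}. It
constructs $X_\lambda$ as a limit of stochastic Picard iterations. For
$\alpha\le2$ these form a supermartingale started from a specially designed
supersolution. For $\alpha>2$ they form an additive martingale, whose limit is
controlled by a higher moment estimate. Both cases use an exponential tail bound
for the longest lifetime, and for $u_0>1$ a bound on $\E u_0^{N(t)}$ is quoted
from \cite{DTW}. With \eqref{formula} there is no limit process to construct and
no case distinction at $\alpha=2$, and one finite moment of the longest lifetime
suffices. We also prove the bound on $\E u_0^{N(t)}$ directly, so the argument
uses no result from the papers above.

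Several ideas do come from them. The process $u_0^{N(t)}$, and the domination of
its truncations by a supersolution, are from \cite{DTW}. From \cite{DPTW} we take
the exponential transformation, the multiplication by $u_0^{N(t)}$, and the
splitting of the mean according to the size of the longest lifetime. (The
exponential transformation is also familiar from smoothing transformations
\cite{DL}.) The two closest precursors of $Z$ are in \cite{DPTW} as well. In
Section~3 there, the kernel $(t-\Theta_s)^{-\gamma}$ is used on a single line of
descent when $\gamma<1$, and its \emph{expectation} later initializes the
iteration. In Section~7.1 there, averages of this kernel over a generation
appear for $u_0=0$, on the event that the whole cascade has died out. Our
observation is that the kernel can be averaged over the rays of \emph{every
realization}, with the value $+\infty$ allowed, and that this average solves the
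additive recursion exactly.

Section~\ref{sec:trees} sets up the cascade, and Section~\ref{sec:explicit}
shows that \eqref{formula} is a solution process. Theorem~\ref{main} is proved
in Section~\ref{sec:proof}. A calculus inequality, needed only when $u_0>1$, is
verified in Appendix~\ref{app}. Section~\ref{sec:compare}, which is not part of
the proof, compares the two constructions.

\section{Solution processes and probability on trees}\label{sec:trees}

\subsection{The probabilistic framework}

Let $\T=\bigcup_{n\ge0}\{1,2\}^n$ be the binary tree with root $\theta$. Let
$\pT=\{1,2\}^{\mathbb N}$ be its set of rays, and let $\mu$ be the fair
coin-tossing measure on $\pT$. We write $|v|$ for the generation of $v$, and
$v|k$ or $s|k$ for the initial segment of length $k$. On the product space
$\Omega=(0,\infty)^{\T}$, let the coordinates $T_v$ be independent exponential
variables of mean one. For $v\in\T$ and $s\in\pT$, define
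\[
\Theta_v=\sum_{k=0}^{|v|}\alpha^{-k}T_{v|k},\qquad
\Theta_s=\sum_{k=0}^{\infty}\alpha^{-k}T_{s|k},\qquad
L=\sup_{v\in\T}\Theta_v=\sup_{s\in\pT}\Theta_s.
\]
A vertex $v$ is a \emph{$t$-leaf} if $\Theta_v\ge t$ and $\Theta_w<t$ for all
strict ancestors $w$ of $v$. Let $N(t)\in\{0,1,\dots,\infty\}$ be the number of
$t$-leaves.

For $j=1,2$, a superscript $(j)$ means that a functional is evaluated at
$(T_{jv})_{v\in\T}$ in place of $(T_v)_{v\in\T}$. These two families are
independent copies of the original one, and are independent of $T_\theta$.
Throughout, $\tau=\alpha(t-T_\theta)$. For any vertex or ray $x$ we have
$\Theta_{jx}=T_\theta+\alpha^{-1}\Theta_x^{(j)}$, that is,
\begin{equation}\label{shift}
t-\Theta_{jx}=\alpha^{-1}\bigl(\tau-\Theta_x^{(j)}\bigr).
\end{equation}

A solution process is a jointly measurable map
$X:[0,\infty)\times\Omega\to[0,\infty]$ satisfying \eqref{rec}. It is
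\emph{integrable} if $\E X(t)<\infty$ for all $t$. We use the conventions
$0\cdot\infty=0$, $0^0=1$, $e^{-\infty}=0$ and $u_0^\infty=\lim_n u_0^n$.
Conditioning on $T_\theta$ in \eqref{rec} and applying Tonelli's theorem shows
that $u=\E X$ satisfies $u=F[u]$. If $u$ is bounded, this identity makes $u$
continuous, hence $C^1$, and $u$ solves \eqref{ric}.

\subsection{The hyperexplosion time}

The only fact we need about the \emph{hyperexplosion time} $L$ is the following.
The argument is standard; compare \cite{A} and \cite[Theorem~32]{AB}.

\begin{lem}\label{tail}
$L<\infty$ almost surely, and $\P(L>t)=O(t^{-\gamma-1})$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let $p=\gamma+1$ and $M_n=\max_{|v|=n}T_v$. Then
$\E M_n^p\le2^n\,\E T_\theta^p=\alpha^{n\gamma}\,\E T_\theta^p$. Since
$L\le\sum_n\alpha^{-n}M_n$, Minkowski's inequality gives
$\|L\|_p\le\|T_\theta\|_p\sum_n\alpha^{-n/p}<\infty$. Now apply Markov's
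inequality.
\end{proof}

\section{An explicit pantograph process and its transformation}
\label{sec:explicit}

Let $\varphi(x)=x^{-\gamma}$ for $x>0$, and $\varphi(x)=0$ for
$-\infty\le x\le0$. Since $\alpha^\gamma=2$,
\begin{equation}\label{scale}
\varphi(x/\alpha)=2\varphi(x).
\end{equation}
In this notation, \eqref{formula} reads
\[
Z(t)=\int_{\pT}\varphi(t-\Theta_s)\,\mu(ds)\in[0,\infty],\qquad
X_\lambda(t)=u_0^{N(t)}e^{-\lambda Z(t)}.
\]
Both are jointly measurable, $Z$ by Tonelli's theorem. They are even
progressively measurable for the filtration
$\sigma(\Theta_v\wedge t:v\in\T)$, because their values up to time $t$ do not
change when each $\Theta_v$ is replaced by $\Theta_v\wedge t$.

\begin{prop}\label{process}
For all $u_0\ge0$ and $\lambda>0$, the process $X_\lambda$ satisfies \eqref{rec}
at every point of $[0,\infty)\times\Omega$.
\end{prop}

\begin{proof}
If $T_\theta\ge t$, the root is the only $t$-leaf and $\Theta_s\ge t$ for all
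$s$. Hence $N(t)=1$, $Z(t)=0$ and $X_\lambda(t)=u_0$.

Suppose that $T_\theta<t$. Then the root is not a $t$-leaf. By \eqref{shift},
$jv$ is a $t$-leaf exactly when $v$ is a $\tau$-leaf of the $j$th subcascade, so
\begin{equation}\label{Nrec}
N(t)=N^{(1)}(\tau)+N^{(2)}(\tau).
\end{equation}
Splitting the rays according to their first letter and using \eqref{shift} and
\eqref{scale}, we obtain
\begin{equation}\label{Zrec}
Z(t)=\sum_{j=1}^2\frac12\int_{\pT}
\varphi\Bigl(\frac{\tau-\Theta_s^{(j)}}{\alpha}\Bigr)\mu(ds)
=Z^{(1)}(\tau)+Z^{(2)}(\tau).
\end{equation}
Therefore $X_\lambda(t)=X_\lambda^{(1)}(\tau)X_\lambda^{(2)}(\tau)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $u_0\in D_\alpha$ and let $u_\lambda=\E X_\lambda$.

\subsection{Integrability}

We claim that
\begin{equation}\label{moment}
\E\bigl(u_0^{N(t)}-1\bigr)^+\le\alpha e^{-t},\qquad t\ge0.
\end{equation}
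For $u_0\le1$ the left side is zero. If $u_0>1$, then $\alpha>3$ and
$u_0<\Phi(\alpha)$, so Lemma~\ref{super} provides a function $h$ with
$1\le h(t)\le1+\alpha e^{-t}$ and $F[h]\le h$. Let $N_n(t)$ count the $t$-leaves
of generation less than $n$, and put $m_n(t)=\E u_0^{N_n(t)}$. As in
\eqref{Nrec}, $N_{n+1}(t)$ equals $1$ if $T_\theta\ge t$, and equals
$N_n^{(1)}(\tau)+N_n^{(2)}(\tau)$ otherwise. Thus $m_0=1$ and $m_{n+1}=F[m_n]$.
Since $F$ preserves the order of nonnegative functions, $m_n\le h$ by induction.
Monotone convergence gives $\E u_0^{N(t)}\le h(t)$, which proves \eqref{moment}.

As $0\le X_\lambda(t)\le u_0^{N(t)}$, it follows that $X_\lambda$ is integrable
and $u_\lambda$ is bounded. By Proposition~\ref{process},
$u_\lambda=F[u_\lambda]$, and $u_\lambda$ solves \eqref{ric}.

\subsection{The rate at infinity}

Let $t>0$. On the event $[L\le t/2]$ there are no $t$-leaves, so
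$X_\lambda(t)=e^{-\lambda Z(t)}$. On this event $0\le\Theta_s\le L$ also gives
\[
1\le t^\gamma Z(t)\le(1-L/t)^{-\gamma}\le2^\gamma.
\]
Hence $t^\gamma(1-X_\lambda(t))\ind_{[L\le t/2]}$ lies in $[0,2^\gamma\lambda]$.
Because $L<\infty$ almost surely, it converges almost surely to $\lambda$ as
$t\to\infty$. By bounded convergence, its expectation tends to $\lambda$.

On the complementary event we use $|1-X_\lambda(t)|\le1+(u_0^{N(t)}-1)^+$. By
Lemma~\ref{tail} and \eqref{moment},
\[
t^\gamma\,\E\bigl[\,|1-X_\lambda(t)|\,\ind_{[L>t/2]}\bigr]
\le t^\gamma\,\P(L>t/2)+\alpha t^\gamma e^{-t}\longrightarrow0.
\]
This proves (ii).

\subsection{Strict ordering}

Let $0<\lambda'<\lambda$, and let $(f_1,f_2)$ be either $(0,u_\lambda)$ or
$(u_\lambda,u_{\lambda'})$. In both cases $0\le f_1\le f_2$ by \eqref{formula},
and the integral equation gives
\[
f_2(t)-f_1(t)\ge\int_0^te^{r-t}\bigl(f_2^2-f_1^2\bigr)(\alpha r)\,dr.
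\]
So if $f_1<f_2$ on an interval $(t_0,\infty)$, then $f_1<f_2$ on
$(t_0/\alpha,\infty)$. By (ii), such a $t_0>0$ exists. Repeating the step gives
$f_1<f_2$ on $(0,\infty)$. This proves (i), and with it Theorem~\ref{main}.
\qed

\begin{remark}
Lemma~\ref{super} allows $u_0=\Phi(\alpha)$. So for $\alpha>\alpha_0$ the
theorem also holds at the right endpoint of $D_\alpha$.
\end{remark}

\section{Relation to stochastic Picard iterations}\label{sec:compare}

By \eqref{Zrec}, $Z$ satisfies the additive recursion associated with the
pantograph equation \eqref{pant} and $w(0)=0$. Its mean is
\[
\eta(t):=\E Z(t)=\E\varphi(t-\Theta_s)\qquad\text{for any fixed ray }s.
\]
Write $\Theta_s=T_\theta+R$. Then $\Theta_s$ has density
$x\mapsto\E[e^{R-x}\ind_{[R<x]}]$. This is at most $1$, and on $[t/2,t]$ it is at
least $e^{-t}\P(R<t/2)>0$. So for $t>0$, $\eta(t)$ is finite exactly when
$\gamma<1$, that is, when $\alpha>2$. This explains why a construction that
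starts from $\eta$ needs a substitute when $\alpha\le2$, whereas \eqref{formula}
does not.

For $\alpha>2$, the identities \eqref{shift} and \eqref{scale} give
\[
\E\bigl[Z(t)\bigm|T_v,\ |v|\le n-1\bigr]
=\sum_{|v|=n-1}2\eta\bigl(\alpha^n(t-\Theta_v)\bigr).
\]
The right side is the martingale of \cite[Section~5.2]{DPTW}. By L\'evy's upward
theorem its limit is $Z(t)$. Thus for $\alpha>2$, \eqref{formula} is a closed
form for the processes constructed there. We do not claim the corresponding
identity for $\alpha\le2$, and Theorem~\ref{main} does not require it. The value
$\alpha=2$ remains critical for other questions, such as the finiteness of
$N(t)$ \cite{Err}.

\appendix
\section{A supersolution of the $\alpha$-Riccati equation}\label{app}

\begin{lem}\label{super}
Let $\alpha\ge3$ and $0\le u_0\le\Phi(\alpha)$. The function
\[
h(t)=1+(\alpha-2)e^{-t}-\tfrac12(\alpha-1)e^{-2\alpha t}
\]
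satisfies $1\le h(t)\le1+\alpha e^{-t}$ and $F[h](t)\le h(t)$ for all $t\ge0$.
\end{lem}

\begin{proof}
Put $a=\alpha-1$, $b=2\alpha-1$ and $c=\alpha-2$. In partial fractions,
\begin{equation}\label{pf}
\Phi(\alpha)=\frac\alpha2-1+\frac5{4a}-\frac1b.
\end{equation}
The function $g(t)=e^t(h(t)-1)=c-\frac a2e^{-bt}$ increases from
$(\alpha-3)/2\ge0$ to $c$, which gives the bounds on $h$. The inequality
$F[h]\le h$ says that $u_0\le\Delta(t)$ for all $t$, where
\[
\Delta(t)=1+g(t)-\int_0^te^r\bigl(h^2(\alpha r)-1\bigr)\,dr.
\]
The function
\[
e^{bt}\Delta'(t)=\tfrac12ab-2e^{\alpha t}g(\alpha t)-g^2(\alpha t)
\]
is decreasing, so $\Delta'$ can change sign only from positive to negative.
Hence $\Delta\ge\min\{\Delta(0),\Delta(\infty)\}$, and it suffices to compare
these two values with $\Phi(\alpha)$.

First, $\Delta(0)=a/2$, and \eqref{pf} gives
\[
\Delta(0)-\Phi(\alpha)=\frac{4\alpha(\alpha-3)+3}{4ab}>0.
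\]
Next, let $k(t)=1+ce^{-t}$. Then $k(t)\ge ae^{-t}$ and
$h(t)\ge(1+g(0))e^{-t}=\frac a2e^{-t}$. Since $k-h=\frac a2e^{-2\alpha t}$,
\[
h^2=k^2-(k-h)(k+h)\le1+2ce^{-t}+c^2e^{-2t}-\tfrac34a^2e^{-(2\alpha+1)t}.
\]
Insert this into $\Delta$ and note that $\alpha(2\alpha+1)-1=b(\alpha+1)$. We get
\[
\Delta(\infty)\ge a-\frac{2c}a-\frac{c^2}b+\frac{3a^2}{4b(\alpha+1)}
=\frac\alpha2-\frac54+\frac2a-\frac9{4b}+\frac{3a^2}{4b(\alpha+1)}.
\]
Subtracting \eqref{pf} yields
\[
\Delta(\infty)-\Phi(\alpha)
\ge\frac{3a^3-(\alpha+1)(2\alpha^2-4\alpha-1)}{4ab(\alpha+1)}
=\frac{\alpha(\alpha-\frac72)^2+\frac74\alpha-2}{4ab(\alpha+1)}>0.\qedhere
\]
\end{proof}

\end{document}
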